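\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[main]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathrm{C}^*}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Q}{\mathcal Q}
\newcommand{\K}{\mathcal K}
\newcommand{\Hi}{\mathcal H}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}

\title{On locally subhomogeneous $\C$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

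\begin{document}

\begin{abstract}
We construct inductive limits of approximately subhomogeneous (ASH) $\C$-algebras which are not ASH. Thus a separable locally subhomogeneous $\C$-algebra need not be ASH. The examples can be chosen of type I, or $\Z$-stable and of real rank zero.

We also prove that an extension of a connected space by the compact operators is ASH only when it is trivial, and deduce that neither the AH-algebras nor the ASH-algebras form a Borel class.
\end{abstract}

\maketitle

\section*{Introduction}

A $\C$-algebra is subhomogeneous if the dimensions of its irreducible representations have a finite bound. Inductive limits of such algebras are called \emph{approximately subhomogeneous} (ASH), and they supply the stably finite models in the classification programme (\cite{Ell96}). Many structure theorems require only the weaker condition of being \emph{locally subhomogeneous}: every finite subset is arbitrarily close to a subhomogeneous $\C$-subalgebra (\cite{EGLN,ENST}). The difference is that these subalgebras are not required to contain one another.

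For finite dimensional building blocks and separable algebras, Bratteli proved that there is no difference (\cite[Theorem 2.2]{Bra}). For homogeneous building blocks, Dadarlat and Eilers proved that there is one: an inductive limit of AH-algebras need not be AH (\cite{DE99}). Their obstruction is a splitting property of AH-algebras in $K$-theory with torsion coefficients. To our knowledge, the corresponding question for subhomogeneous building blocks has remained open (cf.\ \cite{ENST}, and \cite[Section 3]{STW} on the nesting of local approximations).

\begin{problem}\label{problem}
Is every separable locally subhomogeneous $\C$-algebra ASH? Is the class of ASH-algebras at least closed under inductive limits?
\end{problem}

Classification gives a positive answer for algebras which are simple, unital, and absorb the Jiang--Su algebra $\Z$ (\cite{EGLN,Ell96}). Approximate subhomogeneity of real rank zero extensions is the subject of the recent preprint \cite{LZ}.

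Our main result answers both parts of Problem \ref{problem} in the negative. The obstruction survives tensoring with any unital $\C$-algebra.

\begin{main}\label{typeI}
There is a separable unital $\C$-algebra $A$ such that
\begin{enumerate}[(i)]
\item $A$ is of type I and has decomposition rank at most two;
\item $A$ is an inductive limit of AH-algebras;
\item $A\otimes E$ is not ASH for any non-zero separable unital $\C$-algebra $E$.
\end{enumerate}
\end{main}

In particular, $A$ and $A\otimes\Z$ are locally subhomogeneous but not ASH. An abundance of projections does not remove the obstruction either.

\begin{main}\label{rr0}
There is a separable unital $\Z$-stable $\C$-algebra of real rank zero and decomposition rank at most two which is an inductive limit of ASH-algebras but is not ASH.
\end{main}

One might still hope to recognise ASH-algebras by some other approximation property. The usual properties of this kind, such as being AF, being nuclear, or having finite decomposition rank, define Borel sets in the standard Borel space of separable $\C$-algebras (see \cite{FHL,FTT}). No Borel condition can work here.

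\begin{main}\label{borel}
No Borel class of separable $\C$-algebras contains all AH-algebras and consists of ASH-algebras. In particular, neither of these two classes is Borel.
\end{main}

Our arguments depend on ideals, and they do not decide Problem \ref{problem} for simple $\C$-algebras which are not $\Z$-stable.

\subsection*{\sc Discussion of methods}\hfill

Castillejos and Neagu met a similar nesting problem for $^*$-homomorphisms of nuclear dimension zero (\cite{CN}). Rather than perturbing the approximations, they record them in the $K_0$-group of a sequence algebra of finite dimensional $\C$-algebras. They then extract a separable AF-algebra from these data, and obtain a map into it from an existence theorem for morphisms. Our argument has some similar steps, but shows that nesting is impossible.

Say that a $K_0$-class has rank zero if all finite dimensional representations annihilate it. Suppose that $A$ is the closure of an increasing union of subhomogeneous algebras $D_n$. A class of rank zero in $D_n$ keeps this property at every later stage. Moreover, the irreducible representations of a fixed $D_n$ give a sequence algebra with matrix blocks of \emph{bounded} size. As a result, having rank zero in one quotient of $D_n$ implies having rank zero in all nearby quotients. Finally, a class which comes from each of two orthogonal ideals must eventually have rank zero, however the $D_n$ are chosen. The Bott class of the two-sphere is an example.

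Given an ASH-algebra $B$ with such a class $x$ of infinite order, we extract a separable AF-algebra containing $B$ in which $x$ vanishes. An existence theorem then produces a map $\psi$ from $B$ to another AF-algebra $C$ which sends $x$ to the class of a non-zero projection. Our counterexample is the algebra of sequences in $C$ with a limit in $B$. A subhomogeneous approximation needs to witness the positivity of $x$ at only finitely many coordinates. An increasing sequence of approximations would have to witness it at every coordinate, although $x$ has rank zero at almost all of them from some fixed stage on.

Several ingredients come from elsewhere. The use of split quasidiagonal extensions, and of a $K$-theoretic property of inductive limits which is not local, goes back to \cite{DE99}. Maps into AF-algebras which do not kill a Bott class were studied by Elliott and Loring (\cite{EL}). Our AF-embedding uses R\o rdam's argument with biduals (\cite{Ror04}). Since $C$ is not simple, our counterpart of the existence theorem used in \cite{CN} is an absorption argument in the style of \cite{DE02}.

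Section \ref{prelim} fixes notation and states the results we quote. Section \ref{rank} studies classes of rank zero, and Section \ref{maps} constructs the maps into AF-algebras. Theorems \ref{typeI} and \ref{rr0} are proved in Section \ref{limits}. In Section \ref{ext} we determine which extensions of a connected space by the compact operators are ASH, and derive Theorem \ref{borel}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We write $\M_k$ for the $k\times k$ complex matrices, $\K$ for the compact operators on a separable infinite dimensional Hilbert space $\Hi$, and $\Q$ for the universal UHF-algebra. Tensor products are minimal, and ideals are closed and two-sided. The algebra $B^\dagger$ is obtained by adjoining a new unit to $B$, even if $B$ is unital. For a $^*$-homomorphism $\varphi$ we abbreviate $K_0(\varphi)$ to $\varphi_*$.

\subsection{Inductive limits}
An AH-algebra is the limit of a sequence of finite direct sums of algebras $pC(X,\M_k)p$, where $X$ is compact metrisable and $p$ is a projection. Subhomogeneity passes to $\C$-subalgebras and to quotients. Hence a $\C$-algebra $A$ is ASH exactly when it has an increasing sequence $(D_n)$ of subhomogeneous $\C$-subalgebras with dense union. We call such a sequence a \emph{presentation} of $A$. If $J$ is an ideal of $A$, then $(J\cap D_n)$ is a presentation of $J$, and the images of the $D_n$ form a presentation of $A/J$. An inductive limit of ASH-algebras is locally subhomogeneous.

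A bound on the decomposition rank is preserved by finite direct sums, matrix amplifications, and inductive limits (\cite{KW}). For a separable subhomogeneous algebra, the decomposition rank is the maximum over $k$ of the covering dimension of the space of $k$-dimensional irreducible representations (\cite{Win}).

\subsection{Real rank zero}\label{prelimrr}
Let $X$ be an infinite compact metrisable space and let $r\geq1$. Consider a unital inductive system of matrix algebras over $C(X)$ with connecting maps
\[
f\longmapsto\diag\bigl(f,f(t_{n,1}),\dots,f(t_{n,r})\bigr),
\]
where $\{t_{m,i}:m\geq n,\ 1\leq i\leq r\}$ is dense in $X$ for every $n$. The limit is a \emph{Goodearl algebra}. It has real rank zero, as the proportion of non-constant diagonal entries tends to zero (\cite{Goo}; see \cite[Example 3.1.7]{Ror02}).

We also use two facts from \cite[Section 3]{BP}. Real rank zero is invariant under Morita equivalence. If $J$ is an ideal of $B$ such that $J$ and $B/J$ have real rank zero and $K_1(J)=0$, then $B$ has real rank zero.

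\subsection{$KK$-theory and extensions}\label{prelimkk}
Let $B$ and $I$ be separable, with $I$ stable. Each $\kappa\in KK(B,I)$ is represented by a \emph{Cuntz pair}, that is, by $^*$-homomorphisms $\alpha,\alpha':B\to\mathcal M(I)$ with $\alpha(b)-\alpha'(b)\in I$ for all $b\in B$ (\cite[Section 17.6]{Bla}). The class is unchanged if we add the same $^*$-homomorphism to both maps as a direct summand, or conjugate both by the same unitary. If both maps take values in a $\C$-algebra $C$ with $I\subset C\subset\mathcal M(I)$, and $j:I\to C$ is the inclusion, then
\begin{equation}\label{pair}
\alpha_*-\alpha'_*=j_*\circ\kappa_*:K_0(B)\to K_0(C).
\end{equation}
A separable ASH-algebra $B$ satisfies the UCT, so every homomorphism $K_0(B)\to K_0(I)$ is of the form $\kappa_*$ (\cite{RS}).

\begin{theorem}[{\cite[Theorem 6]{Kas}}]\label{absorb}
Let $B$ and $R$ be separable unital $\C$-algebras with $R$ nuclear, and put $I=\K\otimes R$. Let $\pi:B\to\mathcal B(\Hi)$ be a faithful unital representation with $\pi(B)\cap\K=0$, and put $\theta=\pi\otimes1_R$. For every unital $^*$-homomorphism $\alpha:B\to\mathcal M(I)$, there are unitaries $U_n:I\oplus I\to I$ of Hilbert $I$-modules such that, for each $b\in B$, the elements
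\[
U_n\bigl(\alpha(b)\oplus\theta(b)\bigr)U_n^*-\theta(b)
\]
belong to $I$ and tend to zero in norm.
\end{theorem}

By an \emph{extension} of a compact metrisable space $X$ we mean a $\C$-algebra $E\subset\mathcal B(\Hi)$ containing $\K$ and $1$, together with an isomorphism $E/\K\cong C(X)$. The unitary equivalence classes of extensions form a group $\Ext(X)$ (\cite{BDF}). Its zero element, the \emph{trivial} extension, is represented by
\begin{equation}\label{diagonal}
\K+\bigl\{\diag(f(t_1),f(t_2),\dots):f\in C(X)\bigr\},
\end{equation}
where $(t_k)$ is any sequence in $X$ all of whose tails are dense. Brown's universal coefficient theorem (\cite{Bro84}; see \cite[Section 16.3]{Bla}) gives an exact sequence
\begin{equation}\label{uct}
0\to\Ext_{\mathbb Z}(K^0(X),\mathbb Z)\to\Ext(X)\to\operatorname{Hom}(K^1(X),\mathbb Z)\to0.
\end{equation}
The map on the right assigns to an extension its index map. An extension $E$ with zero index map corresponds to the class of the sequence $0\to\mathbb Z\to K_0(E)\to K^0(X)\to0$.

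\section{Classes of rank zero}\label{rank}

The following two conditions will be used throughout. The first is useful only in the presence of finite dimensional representations, while the second refers only to ideals.

\begin{defn}
Let $B$ be a $\C$-algebra and $x\in K_0(B)$.
\begin{enumerate}[(i)]
\item We say that $x$ has \emph{rank zero} if $\pi_*(x)=0$ for all $k$ and all $^*$-homomorphisms $\pi:B\to\M_k$.
\item We say that $x$ is \emph{doubly supported} if there are ideals $J_1,J_2$ of $B$ with $J_1J_2=0$ such that $x$ lies in the image of $K_0(J_i)\to K_0(B)$ for $i=1,2$.
\end{enumerate}
\end{defn}

It suffices to test (i) on irreducible representations. The image of a class of rank zero under any $^*$-homomorphism has rank zero.

Let $\beta\in K_0(C(S^2))\cong\mathbb Z[1]\oplus\mathbb Z\beta$ be the Bott class, which generates the kernel of evaluation at a point. It vanishes on both closed hemispheres, since these are contractible. By exactness it comes from each of the two open hemispheres, so it is doubly supported.

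\begin{lemma}\label{presentation}
Let $(D_n)$ be a presentation of $B$, and let $y\in K_0(D_n)$ have image $x$ in $K_0(B)$.
\begin{enumerate}[(i)]
\item If $x$ is doubly supported, then the image of $y$ in $K_0(D_m)$ has rank zero for all large $m$.
\item If $y$ has rank zero, then $x$ is not the class of a non-zero projection in $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J_1,J_2$ be as in the definition. By continuity of $K_0$, for all large $m$ the image of $y$ in $K_0(D_m)$ comes from both $K_0(J_1\cap D_m)$ and $K_0(J_2\cap D_m)$. These two ideals of $D_m$ have zero product. So each irreducible representation of $D_m$ vanishes on one of them, and therefore annihilates the image of $y$.

(ii) Suppose that $x=[p]$ with $p\neq0$. For large $m$ there is a projection $p'\in D_m$ which is equivalent to $p$ in $B$ and whose class in $K_0(D_m)$ is the image of $y$. Then $[p']$ has rank zero. As all irreducible representations of $D_m$ are finite dimensional, they all vanish on $p'$. Thus $p'=0$, a contradiction.
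\end{proof}

The next lemma is where the bound on the dimensions of irreducible representations enters.

\begin{lemma}\label{nearby}
Let $J$ be an ideal of a subhomogeneous $\C$-algebra $D$, and let $y\in K_0(D)$ be such that its image in $K_0(D/J)$ has rank zero. Let $(\varphi_k)$ be a sequence of $^*$-homomorphisms defined on $D$ with $\|\varphi_k(a)\|\to0$ for all $a\in J$. Then the image of $y$ in $K_0(\varphi_k(D))$ has rank zero for all but finitely many $k$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subsequence, there are irreducible representations $\pi_k$ of $D$ such that $\pi_k$ factors through $\varphi_k(D)$ and $(\pi_k)_*(y)\neq0$. Passing to a further subsequence, we may assume that they all have the same dimension $d$.

Fix a free ultrafilter $\omega$ on $\N$. As $\M_d$ is finite dimensional, $\pi(a)=\lim_{k\to\omega}\pi_k(a)$ exists in norm and defines a $^*$-homomorphism $\pi:D\to\M_d$. Since $\|\pi_k(a)\|\leq\|\varphi_k(a)\|$, it vanishes on $J$. Hence $\pi_*(y)=0$.

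Write $y=[p]-[q]$ for projections $p,q$ in matrices over $D^\dagger$, and extend all the representations unitally. Nearby projections have equal rank, so $\pi_k(p)$ and $\pi_k(q)$ have the same ranks as $\pi(p)$ and $\pi(q)$ for $\omega$-almost all $k$. For such $k$ we obtain $(\pi_k)_*(y)=0$, a contradiction.
\end{proof}

\section{Maps into AF-algebras}\label{maps}

We first show that a class of rank zero can be killed by an embedding into an AF-algebra. We then modify this embedding so that the class becomes positive.

\begin{lemma}\label{embedding}
Let $(D_n)$ be a presentation of a separable $\C$-algebra $B$, and let $x\in K_0(B)$ be the image of a class of rank zero in some $K_0(D_n)$. Then there is a separable AF-algebra $F\supset B$ such that $x$ vanishes in $K_0(F)$.
\end{lemma}

\begin{proof}
Each bidual $D_m^{**}$ is a finite direct sum of algebras $C(\Omega,\M_k)$, with $\Omega$ compact, Hausdorff and totally disconnected. Such an algebra is locally finite dimensional. Its $K_0$-group is $C(\Omega,\mathbb Z)$, so its only class of rank zero is $0$. The inclusions $D_m\subset D_{m+1}$ induce inclusions of the biduals. The $\C$-algebraic inductive limit $L=\varinjlim D_m^{**}$ is therefore locally finite dimensional, it contains $B$, and $x$ vanishes in $K_0(L)$.

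The vanishing of $x$ is witnessed by finitely many elements of $L$. Let $F_1$ be the separable $\C$-algebra generated by these and $B$. Given a separable $F_i\subset L$, choose countably many finite dimensional subalgebras of $L$ such that every finite subset of $F_i$ is arbitrarily close to one of them. Let $F_{i+1}$ be generated by these and $F_i$. Then $F=\overline{\bigcup_iF_i}$ is separable and locally finite dimensional, so it is AF by \cite[Theorem 2.2]{Bra}.
\end{proof}

\begin{prop}\label{existence}
Let $B$ be a separable ASH-algebra, and let $x\in K_0(B)$ be doubly supported and of infinite order. Then there are a separable unital AF-algebra $C$, a non-zero projection $p\in C$, and a $^*$-homomorphism $\psi:B\to C$ with $\psi_*(x)=[p]$. If $B=C(S^2)$ and $x=\beta$, then $C$ can be chosen of type I.
\end{prop}

\begin{proof}
By Lemmas \ref{presentation}(i) and \ref{embedding}, there is a separable AF-algebra $F\supset B$ in which $x$ vanishes. Put $R=\Q$. In the case of the Bott class, put $R=\mathbb C$ instead, and take $F=C(\Omega)$, where $\Omega$ is a Cantor set mapping continuously onto $S^2$.

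Let $I=\K\otimes R$ and $p=e\otimes1_R$, where $e$ is a projection of rank one. In both cases there is a homomorphism $K_0(B)\to K_0(I)$ sending $x$ to $[p]$. In the first case this holds because $K_0(I)=\mathbb Q$ is divisible and $x$ has infinite order. In the second it holds because $\beta$ generates a direct summand. By Section \ref{prelimkk}, this homomorphism is induced by a Cuntz pair $\alpha,\alpha':B\to\mathcal M(I)$.

Choose a faithful unital representation $\pi$ of $F^\dagger$ on $\Hi$ of infinite multiplicity. Set
\[
\theta=\pi\otimes1_R,\qquad C=I+\theta(F^\dagger)\subset\mathcal M(I).
\]
Both $I$ and $C/I$ are AF, so $C$ is AF (\cite{Bro82}). In the case of the Bott class, $I=\K$ and $C/I$ is commutative, so $C$ is of type I. Since $\theta|_B:B\to C$ factors through $F$, it annihilates $x$.

Apply Theorem \ref{absorb} to $B^\dagger$, the restriction of $\theta$, and the unitisation of $\alpha'$. With the resulting unitaries $U_n$, define maps on $B$ by
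\[
\psi_n(b)=U_n\bigl(\alpha(b)\oplus\theta(b)\bigr)U_n^*,\qquad
\psi_n'(b)=U_n\bigl(\alpha'(b)\oplus\theta(b)\bigr)U_n^*.
\]
Both agree with $\theta|_B$ modulo $I$, so they take values in $C$. They form a Cuntz pair with the same class as $(\alpha,\alpha')$. Hence \eqref{pair} gives
\[
(\psi_n)_*(x)-(\psi_n')_*(x)=[p]\quad\text{in }K_0(C).
\]
Finally, $\psi_n'\to\theta|_B$ pointwise in norm, so $(\psi_n')_*(x)=0$ for all large $n$. For such an $n$, take $\psi=\psi_n$.
\end{proof}

\section{Inductive limits of ASH-algebras}\label{limits}

For a $^*$-homomorphism $\psi:B\to C$, define
\[
A_\psi=\Bigl\{(b,(c_k)_{k\geq1})\in B\oplus\ell^\infty(C):\lim_{k\to\infty}c_k=\psi(b)\Bigr\}.
\]
The elements with $c_k=\psi(b)$ for all $k>n$ form a subalgebra isomorphic to $B\oplus C^{\oplus n}$. These subalgebras increase and have dense union. Thus
\begin{equation}\label{limit}
A_\psi\cong\varinjlim\,(B\oplus C^{\oplus n}),
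\end{equation}
with injective connecting maps $(b,c_1,\dots,c_n)\mapsto(b,c_1,\dots,c_n,\psi(b))$.

\begin{prop}\label{obstruction}
Let $\psi:B\to C$ be a $^*$-homomorphism between separable $\C$-algebras. Suppose that $\psi_*(x)=[p]$, where $x\in K_0(B)$ is doubly supported and $p\in C$ is a non-zero projection. Then $A_\psi^\dagger\otimes E$ is not ASH for any non-zero separable unital $\C$-algebra $E$.
\end{prop}

\begin{proof}
Ideals of ASH-algebras are ASH, so it suffices to show that $A_\psi\otimes E$ is not ASH. By \eqref{limit}, this algebra is isomorphic to $A_{\psi\otimes\id_E}$. If $J_1,J_2$ witness that $x$ is doubly supported, then $J_1\otimes E$ and $J_2\otimes E$ do the same for the image of $x$ under $b\mapsto b\otimes1_E$. The map $\psi\otimes\id_E$ sends this class to $[p\otimes1_E]$. Hence $\psi\otimes\id_E$ satisfies the same hypotheses as $\psi$, and we only need to show that $A_\psi$ is not ASH.

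Let $\ev_\infty:A_\psi\to B$ and $\ev_k:A_\psi\to C$ be the coordinate maps, all of which are surjective. Define $\sigma:B\to A_\psi$ by $\sigma(b)=(b,(\psi(b))_k)$, so that
\[
\ev_\infty\circ\,\sigma=\id_B,\qquad \ev_k\circ\,\sigma=\psi.
\]
Suppose that $(D_m)$ is a presentation of $A_\psi$. Choose $n$ and $y\in K_0(D_n)$ with image $\sigma_*(x)$. Apply Lemma \ref{presentation}(i) to the presentation $(\ev_\infty(D_m))_m$ of $B$. After increasing $n$, we may assume that the image of $y$ in $K_0(\ev_\infty(D_n))$ has rank zero.

Let $J=D_n\cap\ker(\ev_\infty)$. By the definition of $A_\psi$, we have $\|\ev_k(a)\|\to0$ for all $a\in J$. Lemma \ref{nearby} therefore provides $k$ such that the image of $y$ in $K_0(\ev_k(D_n))$ has rank zero. However, $(\ev_k(D_m))_m$ is a presentation of $C$, and the image of $y$ in $K_0(C)$ is $\psi_*(x)=[p]$. This contradicts Lemma \ref{presentation}(ii).
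\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
Apply Proposition \ref{existence} to the Bott class to obtain $\psi:C(S^2)\to C$, where $C$ is a unital AF-algebra of type I. Put $A=A_\psi^\dagger$. It has the ideal $c_0(C)$ with commutative quotient, so it is of type I. By \eqref{limit}, it is the inductive limit of the algebras $\mathbb C\oplus C(S^2)\oplus C^{\oplus n}$, which are AH and have decomposition rank two. This proves (i) and (ii). Part (iii) follows from Proposition \ref{obstruction}.
\end{proof}

For Theorem \ref{rr0} we need a real rank zero substitute for the sphere. We adapt Goodearl's construction so that the two hemispheres still give orthogonal ideals in the limit.

\begin{lemma}\label{sphere}
There is a separable unital ASH-algebra $B$ of real rank zero and decomposition rank at most two such that $K_0(B)$ contains a doubly supported class of infinite order.
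\end{lemma}

\begin{proof}
Let $\mathbb D$ be the closed unit disc, with boundary $\T$. Define diagonal projections $e_n\in\M_{3^n}$ of rank $2^n$ by $e_0=1$ and $e_{n+1}=\diag(e_n,e_n,0)$. Let $D_n$ consist of the pairs $(f^+,f^-)$ of functions in $C(\mathbb D,\M_{3^n})$ such that
\begin{enumerate}[(a)]
\item $f^+(z)$ and $f^-(z)$ commute with $e_n$ for all $z\in\T$;
\item $e_nf^+(z)=e_nf^-(z)$ for all $z\in\T$;
\item $(1-e_n)f^+$ and $(1-e_n)f^-$ are constant on $\T$.
\end{enumerate}
Each $D_n$ is subhomogeneous, and $D_0=C(S^2)$. Choose dense sequences $(z_n)$ in $\T$ and $(w_n)$ in $\mathbb D$. The formula
\[
f^\pm\longmapsto\diag\bigl(f^\pm,f^\pm(z_n),f^\pm(w_n)\bigr)
\]
preserves (a)--(c), because the third block is constant and lies under $1-e_{n+1}$. So it defines a unital embedding $D_n\to D_{n+1}$. Let $B$ be the inductive limit and let $x\in K_0(B)$ be the image of $\beta$. The irreducible representations of $D_n$ are parametrised by two open discs, a circle, and at most two further points. Hence $B$ has decomposition rank at most two.

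Let $J_n^+$ and $J_n^-$ be the ideals of $D_n$ given by $f^-=0$ and by $f^+=0$, respectively. They are respected by the connecting maps, so their limits are ideals $J^\pm$ of $B$ with $J^+J^-=0$. Since $\beta$ comes from both $K_0(J_0^+)$ and $K_0(J_0^-)$, the class $x$ is doubly supported.

We next show that $x$ has infinite order. Let $V$ be the range of $e_n$, and let $W^+,W^-$ be two copies of the range of $1-e_n$. For $(f^+,f^-)\in D_n$, regard the constants in (c) as operators $c^\pm$ on $W^\pm$. Define
\[
\lambda_n:D_n\to C\bigl(S^2,\mathcal B(V\oplus W^+\oplus W^-)\bigr)
\]
as follows. Over the upper hemisphere, let $f^+$ act on $V\oplus W^+$ and $c^-$ on $W^-$. Over the lower hemisphere, let $f^-$ act on $V\oplus W^-$ and $c^+$ on $W^+$. The two formulas agree on the equator by (a)--(c). The image of $g\in D_0$ under $\lambda_n$ is a diagonal matrix with first entry $g$, and each other entry is the value of $g$ at a fixed point. Thus $D_0\to D_n\to C(S^2,\mathcal B(V\oplus W^+\oplus W^-))$ sends $\beta$ to $\beta$. It follows that $\beta$ has infinite order in every $K_0(D_n)$, and hence in $K_0(B)$.

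It remains to check real rank zero, using the facts in Section \ref{prelimrr}. The map $(f^+,f^-)\mapsto e_nf^+|_\T$ identifies $D_n/(J_n^++J_n^-)$ with $C(\T,\M_{2^n})$. The induced connecting maps are $g\mapsto\diag(g,g(z_n))$. So $B/(J^++J^-)$ is a Goodearl algebra of real rank zero.

Consider the projection $q=(1-e_1,0)\in J_1^+$. Its image in $D_n$ is $(q_n,0)$, where $q_n\leq1-e_n$ is a constant projection of rank $3^{n-1}$. The irreducible representations of $J_n^+$ are the evaluations at interior points of $\mathbb D$ and the map $(f^+,0)\mapsto c^+$. None of them vanishes on $q$, so $q$ is full in each $J_n^+$ with $n\geq1$, and hence in $J^+$. Moreover,
\[
qD_nq\cong\{f\in C(\mathbb D,\M_{3^{n-1}}):f|_\T\text{ is constant}\}\cong C(S^2,\M_{3^{n-1}}),
\]
with connecting maps $f\mapsto\diag(f,f(z_n),f(w_n))$. Therefore $qJ^+q=qBq$ is a Goodearl algebra over $S^2$, with real rank zero and trivial $K_1$-group. By Morita equivalence the same two properties hold for $J^+$, and by symmetry they hold for $J^-$. Hence $B$ has real rank zero.
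\end{proof}

\begin{proof}[Proof of Theorem \ref{rr0}]
Take $B$ from Lemma \ref{sphere} and $\psi:B\to C$ from Proposition \ref{existence}. The algebra $A_\psi^\dagger\otimes\Q$ is separable, unital and $\Z$-stable. By \eqref{limit}, it is the inductive limit of the algebras $(\mathbb C\oplus B\oplus C^{\oplus n})\otimes\Q$. These are ASH, and they have real rank zero and decomposition rank at most two. The last two properties pass to the limit. By Proposition \ref{obstruction}, the limit is not ASH.
\end{proof}

\section{Extensions by the compact operators}\label{ext}

When the ideal in Lemma \ref{nearby} consists of compact operators, the finitely many non-zero ranks can be added up. This gives a complete $K$-theoretic test for being ASH.

\begin{theorem}\label{bdf}
Let $E$ be an extension of a non-empty connected compact metrisable space $X$. The following are equivalent:
\begin{enumerate}[(i)]
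\item $E$ is AH;
\item $E$ is ASH;
\item the map $K_0(\K)\to K_0(E)$ has a left inverse;
\item the extension is trivial.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). If (iii) holds, then the index map vanishes and $0\to\mathbb Z\to K_0(E)\to K^0(X)\to0$ splits, so (iv) follows from \eqref{uct}. The algebra \eqref{diagonal} is the closure of the increasing union of the subalgebras
\[
\M_n\oplus\{\diag(f(t_{n+1}),f(t_{n+2}),\dots):f\in C(X)\}\cong\M_n\oplus C(X),
\]
so (iv) implies (i).

To prove that (ii) implies (iii), let $(D_n)$ be a presentation of $E$ and put $J_n=D_n\cap\K$. Let $\chi:E\to\mathbb C$ be evaluation at a point of $X$. Write $N\subset K_0(E)$ and $N_n\subset K_0(D_n)$ for the kernels of the maps induced by $\chi$. Then
\[
K_0(E)=N\oplus\mathbb Z[1],\qquad N=\varinjlim N_n.
\]
Every character of $D_n/J_n\subset C(X)$ is the restriction of a point evaluation. As $X$ is connected, all point evaluations agree on $K_0$. Hence the image in $K_0(D_n/J_n)$ of any element of $N_n$ has rank zero.

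Being a subhomogeneous algebra of compact operators, $J_n$ is a $c_0$-direct sum of at most countably many matrix algebras. Their units $z_{n,i}$ are finite rank projections which are central in $D_n$. Fix $y\in N_n$. By Lemma \ref{nearby}, applied to the maps $a\mapsto z_{n,i}a$, there is a finite set $S$ of indices such that $y$ vanishes in $K_0(z_{n,i}D_n)$ for $i\notin S$. Put $P_S=\sum_{i\in S}z_{n,i}$.

For a finite rank projection $P$ commuting with $D_n$, let $r_P(y)\in\mathbb Z$ be the image of $y$ under the representation of $D_n$ on $P\Hi$. Then
\begin{equation}\label{stable}
r_P(y)=r_{P_S}(y)\qquad\text{whenever }P\geq P_S.
\end{equation}
Indeed, an irreducible subrepresentation on $(P-P_S)\Hi$ either vanishes on $J_n$ or factors through $z_{n,i}D_n$ for some $i\notin S$. In both cases it annihilates $y$.

Let $s_n(y)$ be the integer in \eqref{stable}. It is the eventual value of $r_P(y)$ as $P$ increases through the finite sums of the $z_{n,i}$, so $s_n:N_n\to\mathbb Z$ is a homomorphism. The projection $P_S$ belongs to $J_{n+1}$, so it is dominated by all sufficiently large finite sums of the $z_{n+1,j}$. These sums commute with $D_n$. Hence \eqref{stable} shows that $s_{n+1}$ takes the value $s_n(y)$ on the image of $y$.

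The maps $s_n$ therefore induce a homomorphism $s:N\to\mathbb Z$, which we extend to $K_0(E)$ by $s([1])=0$. Since $\bigcup_nJ_n$ is dense in $\K$, some $J_n$ contains a projection $e$ of rank one. By construction $s([e])=1$, which proves (iii).
\end{proof}

Non-trivial extensions can be limits of trivial ones (\cite{BDF,Bro84}), and this is governed by pure extensions of abelian groups. We now encode trees in such extensions. A \emph{tree} is a non-empty subset of the set $\N^{<\N}$ of finite sequences in $\N=\{0,1,\dots\}$ which is closed under initial segments. We write $sj$ for the sequence $s$ followed by $j$.

\begin{lemma}\label{trees}
There are a countable torsion free abelian group $G$, a non-zero $u\in G$, and subgroups $G_T\subset G$ containing $u$, indexed by the trees $T$, such that
\begin{enumerate}[(i)]
\item $G/\mathbb Zu$ is torsion free;
\item for each $g\in G$, the set of trees $T$ with $g\in G_T$ is open;
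\item there is a homomorphism $r:G_T\to\mathbb Z$ with $r(u)=1$ if and only if $T$ has an infinite branch.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $2$-adic integer $\xi=\sum_{i\geq0}c_i2^i$, with $c_i\in\{0,1\}$, which is not rational. Work in the rational vector space with basis $\{x_s,y_s:s\in\N^{<\N}\}$. Put $u=x_\emptyset$, and define
\[
v_{s,i}=x_s-\sum_{j\leq i}x_{sj},\qquad
y_{s,n}=2^{-n}\Bigl(y_s-\sum_{i<n}c_i2^iv_{s,i}\Bigr).
\]
Let $G_T$ be generated by all the $x_s$ and $y_{s,n}$, together with the elements $2^{-n}x_s$ for $s\notin T$ and $n\in\N$. Let $G=G_{\{\emptyset\}}$, which contains every $G_T$. Membership of $g$ in $G_T$ is witnessed by finitely many conditions of the form $s\notin T$, so (ii) holds.

For (i), suppose that $\lambda u\in G$ with $\lambda\in\mathbb Q$. Write $\lambda u$ in terms of finitely many generators, and choose $m$ larger than every $n$ for which some $y_{s,n}$ occurs. Consider the linear functional which sends $x_\emptyset$ to $1$, sends $y_\emptyset$ to $\sum_{i<m}c_i2^i$, and vanishes on the other basis vectors. It takes integer values on the chosen generators, so $\lambda\in\mathbb Z$.

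For (iii), let $r:G_T\to\mathbb Z$ satisfy $r(u)=1$. If $s\notin T$, then $r(x_s)$ is divisible by every power of $2$, so it is zero. Suppose that $s$ is any sequence with $r(x_{sj})=0$ for all $j$. Then
\[
r(y_s)=r(x_s)\sum_{i<n}c_i2^i+2^nr(y_{s,n})
\]
for all $n$. Thus $r(y_s)=\xi\,r(x_s)$ in the $2$-adic integers, which forces $r(x_s)=0$. Consequently, whenever $r(x_s)\neq0$, we have $s\in T$ and $r(x_{sj})\neq0$ for some $j$. Starting from $s=\emptyset$, this produces an infinite branch of $T$.

Conversely, fix an infinite branch of $T$. Put $r(x_s)=1$ if $s$ lies on the branch, and $r(x_s)=0$ otherwise. For each $s$, we then have $r(v_{s,i})=0$ for all large $i$. So we may set $r(y_s)=\sum_ic_i2^ir(v_{s,i})$ and extend linearly. Then
\[
r(y_{s,n})=\sum_{i\geq n}c_i2^{i-n}r(v_{s,i})\in\mathbb Z,
\]
and $r(2^{-n}x_s)=0$ for $s\notin T$. Hence $r(G_T)\subset\mathbb Z$.
\end{proof}

We use the standard Borel space $\mathcal B(\Hi)^\N$ of \cite{FTT}, in which a sequence of operators stands for the $\C$-algebra it generates.

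\begin{proof}[Proof of Theorem \ref{borel}]
Take $G$ and $u$ from Lemma \ref{trees}. For a subgroup $L\subset G$ containing $u$, consider the exact sequence
\begin{equation}\label{groupext}
0\to\mathbb Zu\to L\to L/\mathbb Zu\to0,
\end{equation}
and put $\Gamma_L=\mathbb Zt\oplus L/\mathbb Zu$, where $t$ is a new generator. This group is torsion free, so $\C(\Gamma_L)$ is commutative with connected metrisable spectrum. By the $K$-theory of tori and continuity, $K_0(\C(\Gamma_L))$ is the even part of the exterior algebra of $\Gamma_L$, naturally in $L$. Projection onto the summand $t\wedge(L/\mathbb Zu)$ gives a split surjection
\[
\kappa_L:K_0(\C(\Gamma_L))\to L/\mathbb Zu,
\]
which is compatible with inclusions of subgroups.

By \eqref{uct}, there is an extension $E\subset\mathcal B(\Hi)$ with quotient $\C(\Gamma_G)$ and zero index map, whose $K_0$-sequence is the pullback along $\kappa_G$ of \eqref{groupext} for $L=G$. Let $E_L\subset E$ be the preimage of $\C(\Gamma_L)$. By naturality, $E_L$ has zero index map, and its $K_0$-sequence is the pullback of \eqref{groupext} along $\kappa_L$. Since $\kappa_L$ is a split surjection, this pullback splits exactly when \eqref{groupext} does. Theorem \ref{bdf} and Lemma \ref{trees}(iii) now show that $E_{G_T}$ is AH if $T$ has an infinite branch, and is not ASH otherwise.

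For each $\gamma\in\Gamma_G$, fix a lift $a_\gamma\in E$ of the corresponding unitary. Put $a_\gamma(T)=a_\gamma$ if $\gamma\in\Gamma_{G_T}$, and $a_\gamma(T)=0$ otherwise. These countably many operators, together with a fixed dense sequence in $\K$, generate $E_{G_T}$. By Lemma \ref{trees}(ii), they depend on $T$ in a Borel way.

If a Borel class contained all AH-algebras and consisted of ASH-algebras, its preimage under $T\mapsto E_{G_T}$ would be a Borel set. This preimage is the set of trees with an infinite branch, which is not Borel (\cite[Theorem 27.1]{Kec}).
\end{proof}

The sequence \eqref{groupext} splits whenever $L$ is finitely generated, since $L/\mathbb Zu$ is then free. So every $E_{G_T}$ is an inductive limit of AH-algebras. Thus no Borel condition detects approximate subhomogeneity even among locally subhomogeneous algebras of type I.

\begin{thebibliography}{99}

\bibitem{Bla} B.~Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

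\bibitem{Bra} O.~Bratteli, \emph{Inductive limits of finite dimensional $\C$-algebras}, Trans. Amer. Math. Soc. 171 (1972).

\bibitem{Bro82} L.~G.~Brown, \emph{Extensions of AF algebras: the projection lifting problem}, in Operator algebras and applications, Part 1, Proc. Sympos. Pure Math. 38, 1982.

\bibitem{Bro84} L.~G.~Brown, \emph{The universal coefficient theorem for Ext and quasidiagonality}, in Operator algebras and group representations I, Pitman, 1984.

\bibitem{BDF} L.~G.~Brown, R.~G.~Douglas, and P.~A.~Fillmore, \emph{Extensions of $\C$-algebras and $K$-homology}, Ann. of Math. 105 (1977).

\bibitem{BP} L.~G.~Brown and G.~K.~Pedersen, \emph{$\C$-algebras of real rank zero}, J. Funct. Anal. 99 (1991).

\bibitem{CN} J.~Castillejos and R.~Neagu, \emph{On topologically zero-dimensional morphisms}, arXiv preprint, 2023.

\bibitem{DE99} M.~Dadarlat and S.~Eilers, \emph{Approximate homogeneity is not a local property}, J. Reine Angew. Math. 507 (1999).

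\bibitem{DE02} M.~Dadarlat and S.~Eilers, \emph{On the classification of nuclear $\C$-algebras}, Proc. London Math. Soc. 85 (2002).

\bibitem{Ell96} G.~A.~Elliott, \emph{An invariant for simple $\C$-algebras}, in Canadian Mathematical Society 1945--1995, Vol.~3, 1996.

\bibitem{EGLN} G.~A.~Elliott, G.~Gong, H.~Lin, and Z.~Niu, \emph{The classification of simple separable unital $\Z$-stable locally ASH algebras}, J. Funct. Anal. 272 (2017).

\bibitem{EL} G.~A.~Elliott and T.~A.~Loring, \emph{AF embeddings of $C(\T^2)$ with a prescribed $K$-theory}, J. Funct. Anal. 103 (1992).

\bibitem{ENST} G.~A.~Elliott, Z.~Niu, L.~Santiago, and A.~Tikuisis, \emph{Decomposition rank of approximately subhomogeneous $\C$-algebras}, Forum Math. 32 (2020).

\bibitem{FHL} I.~Farah, B.~Hart, M.~Lupini, L.~Robert, A.~Tikuisis, A.~Vignati, and W.~Winter, \emph{Model theory of $\C$-algebras}, Mem. Amer. Math. Soc. 271 (2021).

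\bibitem{FTT} I.~Farah, A.~S.~Toms, and A.~T\"ornquist, \emph{Turbulence, orbit equivalence, and the classification of nuclear $\C$-algebras}, J. Reine Angew. Math. 688 (2014).

\bibitem{Goo} K.~R.~Goodearl, \emph{Notes on a class of simple $\C$-algebras with real rank zero}, Publ. Mat. 36 (1992).

\bibitem{Kas} G.~G.~Kasparov, \emph{Hilbert $\C$-modules: theorems of Stinespring and Voiculescu}, J. Operator Theory 4 (1980).

\bibitem{Kec} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{KW} E.~Kirchberg and W.~Winter, \emph{Covering dimension and quasidiagonality}, Internat. J. Math. 15 (2004).

\bibitem{LZ} Z.~Liu and T.~Zhang, \emph{Approximate subhomogeneity in extensions of $\C$-algebras of real rank zero}, arXiv:2611.41783.

\bibitem{Ror02} M.~R\o rdam, \emph{Classification of nuclear, simple $\C$-algebras}, Encyclopaedia Math. Sci. 126, Springer, 2002.

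\bibitem{Ror04} M.~R\o rdam, \emph{A purely infinite AH-algebra and applications to AF-embeddability}, Israel J. Math. 141 (2004).

\bibitem{RS} J.~Rosenberg and C.~Schochet, \emph{The K\"unneth theorem and the universal coefficient theorem for Kasparov's generalized $K$-functor}, Duke Math. J. 55 (1987).

\bibitem{STW} C.~Schafhauser, A.~Tikuisis, and S.~White, \emph{Nuclear $\C$-algebras: 99 problems}, arXiv:2506.10902.

\bibitem{Win} W.~Winter, \emph{Decomposition rank of subhomogeneous $\C$-algebras}, Proc. London Math. Soc. 89 (2004).

\end{thebibliography}

\end{document}
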